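\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Var}{\operatorname{Var}}

\title{Stealthy Point Configurations\\ up to the Counting Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A point configuration in $\R^d$ is stealthy if its Fourier transform vanishes on a neighborhood of the origin, apart from the central peak. Let $\chi$ be the number of complex equations this imposes per coordinate. A parameter count, on which the physical theory of these configurations rests, predicts $d(1-2\chi)$ degrees of freedom per point when $\chi<1/2$. We prove that at least this many are present, in every dimension and for every $\chi<1/2$, in periodic boxes of any shape holding a large prime number of points. In infinite volume we show that every stealthy lattice with $\chi<1/2$ has arbitrarily small stealthy perturbations whose displacements form a nonconstant mixing field. Their diffraction consists of peaks on the dual lattice and a nonzero, locally bounded density. The spectral gap may have any shape, and over all shapes the value $1/2$ is optimal. The proof combines an equivariant Borsuk--Ulam theorem with a water-filling map. It does not remove the Bragg peaks of the lattice.
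\end{abstract}

\section{Introduction}
By Poisson summation, a lattice integrates exactly every function whose spectrum avoids the nonzero points of its dual. A point set with this property, for all functions with spectrum in a given neighborhood $\Omega$ of the origin, is called \emph{stealthy}. Such sets sample bandlimited signals with exact preservation of energy. They are also the ground states of pair potentials whose Fourier transform is positive on $\Omega$ and zero elsewhere \cite{Suto}. In this paper we ask how freely a stealthy set can be deformed.

The expected answer comes from a count. Place $N$ points in a periodic box. Modulo translations they have $d(N-1)$ coordinates. Each of the $M$ pairs $\pm\xi$ of nonzero wave vectors in $\Omega$ imposes one complex equation. If $M/(dN)\to\chi$, there should remain
\begin{equation}\label{eq:count}
d(N-1)-2M=\big(d(1-2\chi)+o(1)\big)N
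\end{equation}
degrees of freedom whenever $\chi<1/2$. Torquato, Zhang and Stillinger \cite{TZS} base their ensemble theory on \eqref{eq:count}, and it is the accepted explanation of the disordered ground states found numerically below $\chi=1/2$ \cite{UST,TZS}.

The count is not a proof. The equations are real, and a single real equation can cut out a point. The implicit function theorem would apply at a solution where the gradients are independent, but lattices can be singular well below the threshold. For the triangular lattice this happens throughout $0.303<\chi<1/2$. To our knowledge, no published argument establishes \eqref{eq:count} up to $\chi=1/2$ in any dimension $d\ge2$.

We prove \eqref{eq:count} as a lower bound for all $d$ and all $\chi<1/2$, when $N$ is a large prime (Theorem~\ref{thm:box} and Corollary~\ref{cor:box}). We also show that this freedom produces diffuse scattering in infinite volume (Theorem~\ref{thm:ach}). Both results depend on the gap only through its measure, as in Landau's density theorem \cite{Landau}. A converse shows that in this generality the threshold is exact (Theorem~\ref{thm:conv}).

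Two things are not proved. Our configurations keep Bragg peaks, so we do not establish the absence of long-range order seen in simulations. Nor do we show that the dimension equals \eqref{eq:count}.

We now recall earlier work. The one-dimensional equations were analyzed in \cite{Fan}. Sliding the rows of a lattice gives stealthy families in higher dimensions \cite{Slider}. These can exist above $\chi=1/2$, but they have $o(N)$ parameters and singular diffraction. Fourier quasicrystals \cite{KS,AKKV} provide aperiodic sets with discrete spectrum. Ghosh and Lebowitz \cite{GL} proved maximal rigidity and boundedness of holes for stealthy processes. Bj\"orklund \cite{Bjo} studies stealthy processes in connection with lattice-induced actions, the class to which our examples belong, and bounds their intensity from below. Huang \cite{Huang} studies the least density of exact sampling sets.

Our topological input is Dold's theorem \cite{Dold,Mat}. The dimension estimate is of Bourgin--Yang type \cite{Munk}, and equivariant topology of points of prime period appears in \cite{TTY}. Appending auxiliary functions to an equivariant map, in order to control its zeros, is the constraint method of \cite{BFZ}. The auxiliary functions we use are modeled on reverse water-filling \cite{Kol}. We claim no novelty for these tools. What we add is their application to the stealthy equations, and the observation that they force absolutely continuous spectrum in the limit.

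Section~\ref{sec:lin} explains the idea through the linearized problem. Section~\ref{sec:prelim} gives the definitions and the topological lemma. Sections~\ref{sec:main} and \ref{sec:box} contain the results in infinite and finite volume, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\section{The Linearized Problem}\label{sec:lin}
Write $e(t)=e^{2\pi it}$. Displace a stealthy lattice $\Gamma$, with dual $\Gamma^*$, by a small wave $\operatorname{Re}\,a\,e(k\cdot\gamma)$ with $a\in\C^d$. To first order it stays stealthy exactly when
\[
\xi\cdot a=0\quad\text{for every }\xi\in(k+\Gamma^*)\cap\Omega .
\]
Let $m(k)$ be the number of these aliases of $k$. Its mean over $k$ is $2d\chi$. The condition $\chi<1/2$ thus says that there are fewer than $d$ equations \emph{on average}. The implicit function theorem needs at most $d$ for \emph{every} $k$.

The difference is real. Take the triangular lattice and a circular gap. Three translates of the gap by $\Gamma^*$ overlap as soon as $\chi>\pi/(6\sqrt3)\approx0.302$. The linearized equations are then overdetermined on an open set of momenta, while unknowns go unused elsewhere.

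Nonlinearity can transfer the unused unknowns. Consider displacements periodic under a sublattice of prime index $p$. Lattice translations act as the group $\Z/p$, and each nonzero momentum is a nontrivial character. Every such character is a power of every other, so equivariant topology does not distinguish them. Only the total numbers of unknowns and equations matter.

This gives solutions, but they might be a single modulation or a sparse set of defects. To exclude both, we use water-filling. For $z\in\C^m$ and $0\le k<m$, let the water level $\theta$ be the $(k+1)$st largest of the $|z_j|$, and put
\begin{equation}\label{eq:W}
W_k(z)=\big((|z_j|-\theta)^+z_j\big)_{j=1}^m .
\end{equation}
This map is continuous and commutes with permutations and with multiplication of coordinates by unit scalars. At most $k$ coordinates rise above the water, so the equation $W_k(z)=0$ costs only $k$ complex equations, however large $m$ is. It holds exactly when the largest modulus is attained at least $k+1$ times. In particular,
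\begin{equation}\label{eq:flat}
W_k(z)=0\ \Longrightarrow\ \max_j|z_j|^2\le\frac{1}{k+1}\sum_j|z_j|^2 .
\end{equation}
For a spectrum of length $p$ and $k$ a small fraction of $p$, this is a bound on the spectral density.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}
\subsection{Stealthy Perturbations of a Lattice}
We use $\hat\phi(\xi)=\int\phi(x)e(-\xi\cdot x)\,dx$. A \emph{gap} is a bounded open set $\Omega=-\Omega\subset\R^d$ that contains $0$ and has boundary of measure zero. A multiset $X$ with boundedly many points per unit cube is \emph{stealthy} with intensity $\varrho$ if
\begin{equation}\label{eq:stealthy}
\sum_{x\in X}\phi(x)=\varrho\int\phi\quad\text{whenever }\hat\phi\in C_c^\infty(\Omega).
\end{equation}
We set
\[
\chi=\frac{|\Omega|}{2d\varrho}.
\]
A lattice $\Gamma$ of density $\varrho$ is stealthy exactly when $\Gamma^*\cap\Omega=\{0\}$.

Let $\U_r$ be the compact space of fields $u:\Gamma\to\R^d$ with $|u_\gamma|\le r$, in the product topology. Put
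\[
X(u)=\{\gamma+u_\gamma:\gamma\in\Gamma\},\qquad (T_hu)_\gamma=u_{\gamma+h}.
\]
Then $X(T_hu)=X(u)-h$ for $h\in\Gamma$. The fields for which $X(u)$ is stealthy form a closed invariant subset of $\U_r$.

An invariant probability measure $\nu$ on $\U_r$ has \emph{absolutely continuous spectrum} if the spectral measure of every $f\in L^2(\nu)$ with mean zero is absolutely continuous on $\R^d/\Gamma^*$. By the Riemann--Lebesgue lemma, $\nu$ is then mixing.

Let $u$ have law $\nu$, and let $\tau$ be independent and uniform on the Voronoi cell of $\Gamma$. Then $X(u)+\tau$ is a stationary point process. Its \emph{structure factor} is the positive measure $S$ defined, for Schwartz functions $\phi$, by
\[
\Var\sum_{x\in X(u)+\tau}\phi(x)=\varrho\int|\hat\phi|^2\,dS .
\]

\subsection{Periodic Displacements}
Let $\Gamma$ be stealthy, let $\Lambda\subset\Gamma$ have odd prime index $p$, and put $G=\Gamma/\Lambda$. The $\Lambda$-periodic fields with $\sum_{\gamma\in G}u_\gamma=0$ form a space $V$ of dimension
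\[
n=d(p-1),
\]
on which $G$ acts by the shifts $T_h$. For $\xi\in\Lambda^*$ define
\[
A_\xi(u)=\sum_{\gamma\in G}e\big(\xi\cdot(\gamma+u_\gamma)\big).
\]
Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{x\in X(u)}\phi(x+y)=\frac{\varrho}{p}\sum_{\xi\in\Lambda^*}\hat\phi(\xi)A_\xi(u)e(\xi\cdot y).
\end{equation}
Hence $X(u)$ is stealthy exactly when $A_\xi(u)=0$ for all nonzero $\xi\in\Lambda^*\cap\Omega$. Let $2M$ be the number of these $\xi$. Since $A_{-\xi}=\overline{A_\xi}$, there are $M$ complex equations. They transform by
\begin{equation}\label{eq:equiv}
A_\xi(T_hu)=e(-\xi\cdot h)A_\xi(u).
\end{equation}
Each of these $M$ characters of $G$ is nontrivial, because $\Gamma^*\cap\Omega=\{0\}$.

\subsection{A Topological Lemma}
Dold's theorem \cite{Dold}, \cite[Thm.~6.2.6]{Mat} states that, for a nontrivial finite group $G$, there is no equivariant map from a $q$-connected $G$-space to a finite free $G$-complex of dimension at most $q$. We use it in the following form.

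\begin{lem}\label{lem:zero}
Let $\Sigma$ be a sphere of an invariant norm on $V$, centered at $0$. Let $z:\Sigma\to\C^m$ and $a:\Sigma\to[0,\infty)^I$ be continuous, and assume:
\begin{itemize}
\item[(a)] each coordinate of $z$ transforms by a nontrivial character of $G$;
\item[(b)] $I$ is a finite free $G$-set, $a$ is equivariant, and the support of $a(u)$ never contains a whole orbit;
\item[(c)] $2\,\#\operatorname{supp}z(u)+\#\operatorname{supp}a(u)<n$ for all $u\in\Sigma$.
\end{itemize}
Then $z$ and $a$ have a common zero.
\end{lem}

\section{The Threshold in Infinite Volume}\label{sec:main}
\subsection{Main Results}
\begin{thm}[achievability]\label{thm:ach}
Let $\Omega$ be a gap and $\Gamma$ a stealthy lattice with $\chi<1/2$. Let $r>0$ be less than half the minimal distance of $\Gamma$, and let $0<\delta<\min\{1,d(1-2\chi)\}$. There is an invariant probability measure $\nu$ on $\U_r$ such that:
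\begin{itemize}
\item[(i)] $X(u)$ is stealthy almost surely;
\item[(ii)] $\int u_0\,d\nu=0$ and $\nu\{|u_0|=r\}\ge\delta$;
\item[(iii)] $\nu$ has absolutely continuous spectrum;
\item[(iv)] the structure factor is
\[
S=\varrho\sum_{g\in\Gamma^*\setminus\{0\}}\Big|\int e(g\cdot u_0)\,d\nu\Big|^2\delta_g+s(\xi)\,d\xi ,
\]
where $s$ is locally bounded and is not zero almost everywhere.
\end{itemize}
\end{thm}

\begin{thm}[converse]\label{thm:conv}
For every lattice $\Gamma$ and $\epsilon>0$, there are $r>0$ and a gap $\Omega$ with $\chi<1/2+\epsilon$ for which $\Gamma$ is stealthy, such that every $u\in\U_r$ with $X(u)$ stealthy is constant.
\end{thm}

The proof of Theorem~\ref{thm:ach} runs as follows. With period $p$, the stealthy equations leave about $d(1-2\chi)p$ unknowns to spare. We spend $\delta p$ of them on water-filling the displacement sizes, which gives (ii). We divide the rest among countably many observables and water-fill the Fourier coefficients of each. Lemma~\ref{lem:zero} solves all these equations at once. The bounds \eqref{eq:flat} are uniform in $p$, so they survive in a weak limit. For Theorem~\ref{thm:conv} we design a gap in which every momentum has $d$ linearly independent aliases.

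\subsection{Examples}
\begin{example}[spherical gaps]\label{ex:ball}
Let $\Omega$ be a ball and let $\varrho$ be any intensity with $\chi<1/2$. For $d\ge2$, Ball \cite{Ball} proved that there is a lattice packing of density at least $2(d-1)2^{-d}$. Thus some lattice of covolume $\varrho$ has no nonzero point in the open centered ball of volume $2(d-1)\varrho$. Since
\[
|\Omega|=2d\chi\varrho<d\varrho\le2(d-1)\varrho ,
\]
this lattice has no nonzero point in $\overline\Omega$, and we may take it as $\Gamma^*$. For $d=1$ take $\Gamma^*=\varrho\Z$. Theorem~\ref{thm:ach} therefore applies in every dimension and for every $\chi<1/2$.
\end{example}

\begin{example}[exact sampling]
Let $B$ be an open ball and $\Omega=B-B$. For $f\in C_c^\infty(B)$, apply \eqref{eq:stealthy} to $\phi=|\hat f|^2$. This gives
\[
\sum_{x\in X}|\hat f(x)|^2=\varrho\|f\|_2^2 ,
\]
and the identity extends to $L^2(B)$. So exact sampling sets with mixing jitter exist at every rate above $2^d/d$ times the Landau rate $|B|$. In the plane, any rate above twice the Landau rate suffices.
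\end{example}

\subsection{Discussion}
For balls there is an elementary construction to compare with. Stack independent one-dimensional stealthy sets along a transversal lattice. With the densest lattice packings, this reaches $\chi\approx0.393$, $0.403$ and $0.436$ for $d=2,3,4$, and it passes $1/2$ for $d=5$. It supplies at most one degree of freedom per point, so it does not give \eqref{eq:count}. It does show that Theorem~\ref{thm:conv} concerns the worst shape of the gap: a particular shape may allow deformations beyond $\chi=1/2$.

\section{Ground States in a Periodic Box}\label{sec:box}
In finite volume the spare unknowns appear as dimension. We use the notation of Section~\ref{sec:prelim}, with $N=p$ points per period.

\begin{thm}\label{thm:box}
Let $\Omega$ be a gap, $\Gamma$ a stealthy lattice, and $\Lambda\subset\Gamma$ a sublattice of odd prime index $N$. Suppose $2M<d(N-1)$, and let
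\[
Z=\{u\in V: X(u)\text{ is stealthy}\}.
\]
Then every neighborhood of $0$ in $Z$ has dimension at least $d(N-1)-2M$.
\end{thm}

Near $0$, two fields in $V$ give translates of the same configuration only if they differ by a shift $T_h$. The theorem therefore counts configurations modulo translation and relabeling. The box need not be chosen in advance to fit a lattice.

\begin{cor}\label{cor:box}
Let $\Omega$ be a ball and $\varrho$ an intensity with $\chi<1/2$. Fix any lattice, and let $\Lambda_N$ be its dilate of covolume $N/\varrho$. For all sufficiently large primes $N$, the stealthy $\Lambda_N$-periodic configurations with $N$ points per period form, modulo translations, a set of dimension at least \eqref{eq:count}.
\end{cor}

\section{Conclusions}\label{sec:concl}
The stealthy equations have at least as many solutions as the parameter count predicts, for the whole range $\chi<1/2$ and in every dimension. The overdetermined momenta of the linearized problem are no obstruction, because translation symmetry of prime order pools the unknowns. Water-filling a small fraction of the spectrum then yields solutions with absolutely continuous diffuse scattering.

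The method acts only on quantities that transform nontrivially under lattice translations. The Bragg amplitudes are invariant, which is why it does not remove them. It also does not show that the gradients of the equations are independent at any of the solutions found. Both questions call for further ideas.

\appendices
\section{Proof of Lemma~\ref{lem:zero}}
Write each complex number as a nonnegative combination of two adjacent $p$th roots of unity. This defines a continuous map $\C\to[0,\infty)^p$ that vanishes only at $0$ and has at most two nonzero coordinates. Multiplication by a $p$th root of unity permutes these coordinates cyclically.

Apply this map to each coordinate of $z$. By (a), $G$ acts freely on each block of $p$ new coordinates. As $2<p$, no block is fully occupied. Together with $a$, we obtain a continuous equivariant map
\[
\Phi:\Sigma\to[0,\infty)^J ,
\]
where $J$ is a finite free $G$-set. The support of $\Phi(u)$ has at most $n-1$ elements and contains no orbit.

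Suppose $\Phi$ never vanishes. Dividing by the sum of its coordinates gives an equivariant map into the simplicial complex of all subsets of $J$ with these two properties. This complex has dimension at most $n-2$. The action on it is free: a point fixed by a nontrivial element is fixed by all of $G$, so its support would be a union of orbits. Since $\Sigma$ is $(n-2)$-connected, this contradicts Dold's theorem. \hfill$\square$

\section{Proof of Theorem~\ref{thm:ach}}
\subsubsection*{Step 1: Prime periods}
Choose coordinates $\gamma=(\gamma_1,\dots,\gamma_d)\in\Z^d$ on $\Gamma$. For a large prime $p$, let $L=\lfloor p^{1/d}\rfloor$ and
\[
\Lambda_p=\Big\{\gamma:\ \sum_i\gamma_iL^{i-1}\equiv0 \pmod p\Big\}.
\]
This sublattice has index $p$. For fixed $\gamma\ne0$ and large $p$, the displayed sum is nonzero and less than $p$ in absolute value, so $\gamma\notin\Lambda_p$. By Weyl's criterion, the groups $\Lambda_p^*/\Gamma^*$ equidistribute in $\R^d/\Gamma^*$.

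Equivalently, $(\varrho/p)\sum_{\xi\in\Lambda_p^*}\delta_\xi$ converges vaguely to Lebesgue measure. Since $|\partial\Omega|=0$,
\begin{equation}\label{eq:M}
2M/p\to|\Omega|/\varrho=2d\chi .
\end{equation}

\subsubsection*{Step 2: A periodic solution}
Let $\mathcal F$ be the following countable list of continuous functions on $\U_r$, each with a budget $\delta_f$:
\begin{itemize}
\item a dense sequence $f_1,f_2,\dots$ in $C(\U_r)$, with budgets $c\,2^{-i}$;
\item the monomials $u_0^\alpha$, $\alpha\in\Z_{\ge0}^d$, with budgets $c\,4^{-|\alpha|}$.
\end{itemize}
Choose $0<c<1/2$ so small that
\begin{equation}\label{eq:budget}
\delta+2\sum_{f\in\mathcal F}\delta_f<d(1-2\chi).
\end{equation}
Put $k_0=\lfloor\delta p\rfloor<p$ and $k_f=\lfloor\delta_fp\rfloor<p-1$. Take $\Lambda=\Lambda_p$ and
\[
\Sigma=\{u\in V:\ \max_\gamma|u_\gamma|=r\}.
\]
For $f\in\mathcal F$ and nonzero $b\in\Lambda_p^*/\Gamma^*$, define
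\[
F_{f,b}(u)=\frac1p\sum_{\gamma\in G}f(T_\gamma u)\,e(b\cdot\gamma).
\]
Then $F_{f,b}(T_hu)=e(-b\cdot h)F_{f,b}(u)$. By Parseval's identity, $\sum_b|F_{f,b}|^2\le\|f\|_\infty^2$.

Let $z(u)$ consist of the $M$ amplitudes $A_\xi(u)$ and the vectors $W_{k_f}\big((F_{f,b}(u))_{b\ne0}\big)$ for the finitely many $f$ with $k_f\ge1$. Let
\[
a(u)=W_{k_0}\big((|u_\gamma|)_{\gamma\in G}\big).
\]
Condition (a) of Lemma~\ref{lem:zero} follows from \eqref{eq:equiv} and the transformation rule for $F_{f,b}$. Condition (b) holds because $k_0<p$. By \eqref{eq:M} and \eqref{eq:budget}, for large $p$,
\[
2M+2\sum_fk_f+k_0<d(p-1),
\]
which gives (c).

Let $u^{(p)}\in\Sigma$ be a common zero. Then $X(u^{(p)})$ is stealthy. At least $k_0+1>\delta p$ sites per period have $|u^{(p)}_\gamma|=r$. By \eqref{eq:flat},
\begin{equation}\label{eq:Fbound}
|F_{f,b}(u^{(p)})|^2\le\frac{\|f\|_\infty^2}{\delta_f\,p}\qquad(f\in\mathcal F,\ b\ne0).
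\end{equation}
When $k_f=0$ this bound follows from Parseval's identity, since then $\delta_fp<1$.

\subsubsection*{Step 3: The limit}
Let $\nu_p$ be the uniform measure on the orbit of $u^{(p)}$, and let $\nu$ be a subsequential weak limit. It is invariant. The stealthy fields form a closed set, as do the fields with $|u_0|=r$, and $\int u_0\,d\nu_p=0$. This proves (i) and (ii).

Fix $f\in\mathcal F$. Under $\nu_p$, the covariance of $f\circ T_h$ and $f$ is
\[
\sum_{b\ne0}|F_{f,b}(u^{(p)})|^2\,e(-b\cdot h).
\]
By \eqref{eq:Fbound}, the spectral measure of $f-\int f\,d\nu_p$ is at most $\|f\|_\infty^2/\delta_f$ times the uniform probability measure on $\Lambda_p^*/\Gamma^*$. The covariances converge to those under $\nu$, and the uniform measures converge to Haar measure. Hence $f-\int f\,d\nu$ has a bounded spectral density.

The vectors with absolutely continuous spectral measure form a closed subspace of $L^2(\nu)$. The functions $f_i-\int f_i\,d\nu$ are dense among the functions of mean zero. This proves (iii).

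\subsubsection*{Step 4: The structure factor}
Under $\nu_p$, the process $X(u)+\tau$ is a uniformly random translate of $X(u^{(p)})$. By \eqref{eq:poisson}, its structure factor is
\[
S_p=\frac{\varrho}{p^2}\sum_{\xi\in\Lambda_p^*\setminus\{0\}}|A_\xi(u^{(p)})|^2\,\delta_\xi .
\]
For Schwartz $\phi$, the statistic $Y=\sum_\gamma\phi(\gamma+u_\gamma+\tau)$ is bounded and continuous in $(u,\tau)$. Therefore $\int|\hat\phi|^2dS_p\to\int|\hat\phi|^2dS$ along the subsequence.

For $g\in\Gamma^*$ we have $A_g/p=\int e(g\cdot u_0)\,d\nu_p$. These terms converge to the atoms in (iv).

For $\xi\in\Lambda_p^*\setminus\Gamma^*$, let $b\ne0$ be its class. Expanding the exponential gives
\[
\frac{A_\xi}{p}=\sum_\alpha\frac{(2\pi i\xi)^\alpha}{\alpha!}F_{u_0^\alpha,\,b}.
\]
By \eqref{eq:Fbound}, $|F_{u_0^\alpha,b}|\le(2r)^{|\alpha|}(cp)^{-1/2}$. Hence
\[
|A_\xi|^2/p\le c^{-1}\exp(8\pi r\|\xi\|_1).
\]
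By Step 1, every vague limit of this part of $S_p$ has a density bounded by the right-hand side. Testing with $\hat\phi\in C_c^\infty$ shows that $S$ has the form in (iv), with $s$ locally bounded.

It remains to show that $s\ne0$. Poisson summation gives
\[
\mathbb E[Y\mid\tau]=\varrho\sum_{g\in\Gamma^*}\hat\phi(g)\,e(g\cdot\tau)\int e(g\cdot u_0)\,d\nu .
\]
Its variance is exactly the contribution of the atoms of $S$ to $\Var Y$. So
\[
\mathbb E\Var(Y\mid\tau)=\varrho\int|\hat\phi|^2s .
\]
Choose $\eta>0$ with $2r+3\eta$ less than the minimal distance of $\Gamma$. Take a smooth $\phi$ equal to $x_j$ on $|x|\le r+\eta$ and supported in $|x|\le r+2\eta$. For $|\tau|<\eta$ we have $Y=(u_0+\tau)_j$. By (ii), the conditional variance is positive for some $j$. Thus $s\ne0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:conv}}
After a linear change of variables, $\Gamma=\Z^d$ and $\varrho=1$. Let
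\[
Q=[0,\tfrac12]\times[-\tfrac12,\tfrac12]^{d-1},\qquad
K=\bigcup_{i=1}^d\pm\big(Q+(d+1)\mathbf e_i\big),
\]
where $\mathbf e_i$ are the standard basis vectors. Then $|K|\le d$.

For $k\in Q$, the vectors $k+(d+1)\mathbf e_i$ have determinant $(d+1)^{d-1}(d+1+\sum_ik_i)\ne0$. The set $Q\cup-Q$ covers the torus. Hence every class modulo $\Z^d$ has $d$ linearly independent representatives in $K$.

Let $U=-U$ be a finite union of bounded open boxes containing $K\cup\{0\}$, with $|U|<d(1+2\epsilon)$. Let $\Omega$ be $U$ with its nonzero integer points removed. Then $\Omega$ is a gap, $\Z^d$ is stealthy, and $\chi<1/2+\epsilon$.

Choose an even $w\in C_c^\infty(U)$ with $w\ge0$ and $w>0$ on $K$. The periodic matrix function
\[
H(k)=\sum_{\xi\in k+\Z^d}w(\xi)\,\xi\xi^{\mathsf T}
\]
is smooth and positive definite. Define Schwartz functions $\phi_j$ by
\[
\hat\phi_j(\xi)=(2\pi i)^{-1}w(\xi)\,\xi^{\mathsf T}H(\xi)^{-1}\mathbf e_j .
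\]
The periodization of $2\pi i\,\xi\,\hat\phi_j(\xi)$ is the constant $\mathbf e_j$. Therefore
\begin{equation}\label{eq:grad}
\nabla\phi_j(0)=\mathbf e_j,\qquad\nabla\phi_j(\gamma)=0\quad(\gamma\in\Z^d\setminus\{0\}).
\end{equation}

Let $r\le1$ and $u\in\U_r$. Suppose $X(u)$ is stealthy, and let $\mu$ be its counting measure. On $U$, the distribution $\hat\mu$ is supported at finitely many integer points. Near each such point $g$ it is a multiple of $\delta_g$. Indeed, a derivative of $\delta_g$ would make $\mu*\psi$ unbounded for a Schwartz function $\psi$ with $\hat\psi$ a bump at $g$, whereas $\mu$ is translation bounded.

Fix $h\in\Z^d$ and put $v=T_hu$. The difference of the counting measures of $X(u)$ and $X(v)$ has Fourier transform $(1-e(h\cdot\xi))\hat\mu$, which vanishes on $U$. So, for every $\beta\in\Z^d$ and every $j$,
\[
\sum_\gamma\big[\phi_j(\gamma-\beta+u_\gamma)-\phi_j(\gamma-\beta+v_\gamma)\big]=0 .
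\]
The bracket differs from $\nabla\phi_j(\gamma-\beta)\cdot(u_\gamma-v_\gamma)$ by at most
\[
r\,|u_\gamma-v_\gamma|\sup_{|x|\le1}\|\nabla^2\phi_j(\gamma-\beta+x)\| .
\]
These suprema are summable over $\gamma$. By \eqref{eq:grad},
\[
\sup_\beta|u_\beta-v_\beta|\le Cr\sup_\gamma|u_\gamma-v_\gamma| ,
\]
where $C$ depends only on $w$. If $Cr<1$, then $u=T_hu$ for every $h$, so $u$ is constant. \hfill$\square$

\section{Proofs of Theorem~\ref{thm:box} and Corollary~\ref{cor:box}}
\subsubsection*{Theorem~\ref{thm:box}}
Let $\Sigma$ be the Euclidean sphere of any radius $r>0$ in $V$. The group $G$ acts freely on it, since $G$ has prime order and the only invariant field in $V$ is $0$. Put $q=n-2M-1\ge0$. We claim that $Z\cap\Sigma$ has covering dimension at least $q$.

Suppose not. The quotient $(Z\cap\Sigma)/G$ is a finite union of closed sets homeomorphic to subsets of $Z\cap\Sigma$, so it also has dimension at most $q-1$. It therefore has an arbitrarily fine finite closed cover in which no point lies in more than $q$ members. Enlarge the members to open subsets of $\Sigma/G$ with the same property (see \cite{Eng} for these facts). If the cover is fine enough, each of these open sets lifts to $N$ disjoint open subsets of $\Sigma$, which $G$ permutes freely.

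Let $I$ be the set of all these lifts. For $O\in I$ put
\[
a_O(u)=\operatorname{dist}(u,\Sigma\setminus O).
\]
The vector $a(u)$ has at most $q$ nonzero coordinates, and at most one in each orbit. It is nonzero on $Z\cap\Sigma$. Let $z$ consist of the $M$ amplitudes $A_\xi$. Since $2M+q<n$, Lemma~\ref{lem:zero} gives a point of $Z\cap\Sigma$ at which $a=0$. This contradiction proves the claim.

The intersection of $Z$ with a closed ball is subanalytic. All but finitely many level sets of the norm on it have strictly smaller dimension than the set itself \cite{vdDM}. Every level $r>0$ has dimension at least $q$, so every neighborhood of $0$ in $Z$ has dimension at least $q+1=n-2M$. \hfill$\square$

\subsubsection*{Corollary~\ref{cor:box}}
For $d=1$ take $\Gamma=\varrho^{-1}\Z$. Let $d\ge2$. The lattices of covolume $\varrho$ with no nonzero point in $\overline\Omega$ form an open set, and it is nonempty by Example~\ref{ex:ball}. By the theorem of Goldstein and Mayer \cite{GM}, the sublattices of prime index $N$ of a fixed lattice, rescaled to a fixed covolume, equidistribute in the space of lattices as $N\to\infty$. So, for large primes $N$, some index-$N$ sublattice $\Gamma^*$ of $\Lambda_N^*$ lies in this open set.

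Its dual $\Gamma$ is stealthy, has density $\varrho$, and contains $\Lambda_N$ with index $N$. The lattices $\Lambda_N^*$ are dilates of a fixed lattice, with covolume $\varrho/N$. Hence $2M/N\to|\Omega|/\varrho=2d\chi<d$, and Theorem~\ref{thm:box} applies. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Suto} A.~S\"ut\H{o}, ``Crystalline ground states for classical particles,'' \emph{Phys. Rev. Lett.}, vol.~95, 265501, 2005.
\bibitem{TZS} S.~Torquato, G.~Zhang, and F.~H. Stillinger, ``Ensemble theory for stealthy hyperuniform disordered ground states,'' \emph{Phys. Rev. X}, vol.~5, 021020, 2015.
\bibitem{UST} O.~U. Uche, F.~H. Stillinger, and S.~Torquato, ``Constraints on collective density variables: Two dimensions,'' \emph{Phys. Rev. E}, vol.~70, 046122, 2004.
\bibitem{Landau} H.~J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol.~117, pp.~37--52, 1967.
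\bibitem{Fan} Y.~Fan, J.~K. Percus, D.~K. Stillinger, and F.~H. Stillinger, ``Constraints on collective density variables: One dimension,'' \emph{Phys. Rev. A}, vol.~44, pp.~2394--2402, 1991.
\bibitem{Slider} G.~Zhang, F.~H. Stillinger, and S.~Torquato, ``Ground states of stealthy hyperuniform potentials. II. Stacked-slider phases,'' \emph{Phys. Rev. E}, vol.~92, 022120, 2015.
\bibitem{KS} P.~Kurasov and P.~Sarnak, ``Stable polynomials and crystalline measures,'' \emph{J. Math. Phys.}, vol.~61, 083501, 2020.
\bibitem{AKKV} L.~Alon, M.~Kummer, P.~Kurasov, and C.~Vinzant, ``Higher dimensional Fourier quasicrystals from Lee--Yang varieties,'' \emph{Invent. Math.}, vol.~239, 2025.
\bibitem{GL} S.~Ghosh and J.~L. Lebowitz, ``Generalized stealthy hyperuniform processes: Maximal rigidity and the bounded holes conjecture,'' \emph{Comm. Math. Phys.}, vol.~363, pp.~97--110, 2018.
\bibitem{Bjo} M.~Bj\"orklund, ``Stealthy point processes and lattice induction,'' arXiv:2607.25616, 2026.
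\bibitem{Huang} X.~Huang, ``Redundancy in exponential sampling on nonspectral sets,'' arXiv:2612.28816, 2026.
\bibitem{Dold} A.~Dold, ``Simple proofs of some Borsuk--Ulam results,'' \emph{Contemp. Math.}, vol.~19, pp.~65--69, 1983.
\bibitem{Mat} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.
\bibitem{Munk} H.~J. Munkholm, ``Borsuk--Ulam type theorems for proper $Z_p$-actions on (mod $p$ homology) $n$-spheres,'' \emph{Math. Scand.}, vol.~24, pp.~167--185, 1969.
\bibitem{TTY} M.~Tsukamoto, M.~Tsutaya, and M.~Yoshinaga, ``$G$-index, topological dynamics and the marker property,'' \emph{Israel J. Math.}, vol.~251, 2022.
\bibitem{BFZ} P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler, ``Tverberg plus constraints,'' \emph{Bull. Lond. Math. Soc.}, vol.~46, pp.~953--967, 2014.
\bibitem{Kol} A.~N. Kolmogorov, ``On the Shannon theory of information transmission in the case of continuous signals,'' \emph{IRE Trans. Inf. Theory}, vol.~2, pp.~102--108, 1956.
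\bibitem{Ball} K.~Ball, ``A lower bound for the optimal density of lattice packings,'' \emph{Int. Math. Res. Not.}, no.~10, pp.~217--221, 1992.
\bibitem{Eng} R.~Engelking, \emph{Dimension Theory}. North-Holland, 1978.
\bibitem{vdDM} L.~van~den Dries and C.~Miller, ``Geometric categories and o-minimal structures,'' \emph{Duke Math. J.}, vol.~84, pp.~497--540, 1996.
\bibitem{GM} D.~Goldstein and A.~Mayer, ``On the equidistribution of Hecke points,'' \emph{Forum Math.}, vol.~15, pp.~165--189, 2003.
\end{thebibliography}
\end{document}
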